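\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of an algebraic property of Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pa\c{s}ol and Popa found an identity between linear combinations of integer
matrices of determinant $n$ which accounts for the self-adjointness of Hecke
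operators on period polynomials. We give a short, self-contained proof of it.
The combinatorial part of the original argument is replaced by the rule for
moving the translation $z\mapsto z+1$ past the upper triangular coset
representatives.
\end{abstract}
\maketitle

\section{Introduction}

Hecke operators act on period polynomials through certain linear combinations
of integer matrices, which Choie and Zagier \cite{CZ} described by a single
relation. To state it, fix $n\ge 1$. We write $M_n$ for the set of $2\times2$
integer matrices of determinant $n$, taken up to sign, and $R_n$ for the
$\Q$-vector space with basis $M_n$. This is a bimodule over the group ring $R_1$
of $\Gamma_1=\mathrm{PSL}_2(\Z)$. The group $\Gamma_1$ is generated by
$S=\sm{0}{-1}{1}{0}$ and $T=\sm{1}{1}{0}{1}$, and with $U=TS$ we have
$S^2=U^3=1$. Each coset in $\Gamma_1\backslash M_n$ is represented exactly once
in the sum
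\[
T_n^\infty=\sum_{ad=n}\ \sum_{0\le b<d}\begin{pmatrix}a&b\\0&d\end{pmatrix},
\]
where, here and below, $a$ and $d$ are positive. An element $\wT_n\in R_n$ acts
on period polynomials as the $n$th Hecke operator as soon as
\begin{equation}\label{hecke}
T_n^\infty(1-S)=(1-S)\wT_n+(1-T)Y_n\quad\text{for some }Y_n\in R_n .
\end{equation}
Explicit solutions come from the work of Manin \cite{Ma} and Merel \cite{Me},
and a particular one was used by Popa and Zagier \cite{PZ} to prove the
Eichler--Selberg trace formula.

The adjoint $g^\vee=g^{-1}\det g$ extends linearly to an involution of $R_n$,
which reverses products and inverts the elements of $\Gamma_1$. It exchanges the
subspaces
\[
\cI=(1+S)R_n+(1+U+U^2)R_n,\qquad \cI^\vee=R_n(1+S)+R_n(1+U+U^2).
\]
By Haberland's formula, the Petersson product of cusp forms can be expressed
through the pairing $\{P,Q\}=\langle P|(T-T^{-1}),Q\rangle$ on period
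polynomials, where $\langle\cdot,\cdot\rangle$ is a bilinear form satisfying
$\langle P|g,Q\rangle=\langle P,Q|g^\vee\rangle$; see \cite{PP2}, and also
\cite{BP} for an algebraic construction of the pairing on modular symbols. Since
$\cI$ annihilates period polynomials, the equality
$\{P|\wT_n,Q\}=\{P,Q|\wT_n\}$ is a consequence of the following theorem, in which
the weight no longer appears.

\begin{theorem}[Pa\c{s}ol--Popa \cite{PP1}]\label{main}
Every solution $\wT_n\in R_n$ of \eqref{hecke} satisfies
\[
\wT_n(T-T^{-1})+(T^{-1}-T)\wT_n^\vee\in\cI+\cI^\vee .
\]
\end{theorem}

The only earlier proof of this statement known to us is the original one. After
a reduction to a congruence for $T_n^\infty$, it sums a four-term relation over a
set of matrices defined by inequalities, and evaluates the sum by a case
analysis. Our proof starts with a similar reduction, but modulo a larger
subspace, and the rest of that argument then becomes unnecessary. In the
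quotient, the element $(1-S)\wT_n(T-T^{-1})(1-S)$ is simply $-6\,T_n^\infty(T-1)$,
and the latter changes sign under the adjoint. We do not recover the two theta
series identities of \cite{PP1}, which are by-products of the case analysis.

The idea of focusing on $T_n^\infty(T-1)$ was suggested by surface topology,
where the boundary loop of a surface determines its homotopy intersection form;
see Massuyeau and Turaev \cite{MT}. The Fox calculus underlying that theory has
been applied to Hecke operators by Popa \cite{Po}, in connection with the trace
formula. No result from these papers, or from the others cited, is assumed in the
proof.

In \S\ref{sec_red} we give a sufficient condition for an element to lie in
$\cI+\cI^\vee$. In \S\ref{sec_main} we prove two congruences for $T_n^\infty$ and
use them to verify this condition.

\section{A preliminary reduction}\label{sec_red}

We begin with the acyclicity lemma of Choie and Zagier \cite{CZ}. The proof we
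include is that of Popa and Zagier \cite[\S3]{PZ}.

\begin{lemma}[\cite{CZ}]\label{acyclic}
We have $(1-S)R_n\cap(1-U)R_n=0$, and hence, on taking adjoints,
$R_n(1-S)\cap R_n(1-U^{-1})=0$.
\end{lemma}

\begin{proof}
An element $v=\sum c(M)M$ of the first intersection satisfies
$(1+S)v=(1+U+U^2)v=0$, so $v=-Sv=(SU^2+SU)v$. The inverses of $SU^2$ and $SU$ are
$T$ and $T'=\sm{1}{0}{1}{1}$, so
\[
c(M)=c(TM)+c(T'M)\quad\text{for all }M\in M_n .
\]
If $c(M)\ne0$, we can therefore choose $\gamma_0=1$ and
$\gamma_{i+1}\in\{T\gamma_i,T'\gamma_i\}$ with $c(\gamma_iM)\neq0$ for all
$i\ge0$. The $\gamma_i$ are distinct, because their entries are nonnegative and
the sum of the entries grows at each step. This is impossible, as $v$ is a finite
sum.
\end{proof}

We will work modulo the subspace
\[
\cK=(1-T)R_n(1-S)+(1-S)R_n(1-T^{-1})+(1-T)R_n(1-T^{-1}),
\]
which satisfies $\cK^\vee=\cK$. The next proposition is modeled on
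\cite[Prop.~2]{PP1}, where only the first two summands appear. It is the third
summand that makes the computation in \S\ref{sec_main} possible.

\begin{prop}\label{criterion}
If $X\in R_n$ and $(1-S)X(1-S)\in\cK$, then $X\in\cI+\cI^\vee$.
\end{prop}

\begin{proof}
By hypothesis there are $A,B,C\in R_n$ with
\begin{multline*}
(1-S)X(1-S)+(1-T)A(1-S)\\
+(1-S)B(1-T^{-1})+(1-T)C(1-T^{-1})=0 .
\end{multline*}
Substituting $1-T=(1-S)+(1-U)S$ and $1-T^{-1}=(1-S)+S(1-U^{-1})$, we obtain
\begin{equation}\label{four}
\sum_{g,h\in\{S,U\}}(1-g)\,V_{g,h}\,(1-h^{-1})=0,
\end{equation}
where
\begin{align*}
V_{S,S}&=X+A+B+C, & V_{S,U}&=(B+C)S,\\
V_{U,S}&=S(A+C), & V_{U,U}&=SCS .
\end{align*}
By Lemma \ref{acyclic}, applied first on the left and then on the right, each of
the four terms of \eqref{four} is zero.

Put $\pi_S=\frac12(1+S)$ and $\pi_U=\frac13(1+U+U^2)$. An element fixed by $g$ on
one side is fixed by $\pi_g$ on that side. Hence $(1-\pi_g)V_{g,h}(1-\pi_h)=0$,
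that is,
\[
V_{g,h}=\pi_gV_{g,h}+(1-\pi_g)V_{g,h}\pi_h\in\cI+\cI^\vee .
\]
The conclusion follows, since
\[
X=\sum_{g,h}V_{g,h}-(1+S)A-B(1+S)-(1+S)C(1+S).\qedhere
\]
\end{proof}

\section{Two congruences and the main result}\label{sec_main}

All congruences in this section are modulo $\cK$. Since $S$ and $T$ generate
$\Gamma_1$, the identities $1-\gamma\delta=(1-\gamma)\delta+(1-\delta)$ and
$1-T^{-1}=(T-1)T^{-1}$ show that $1-\gamma\in(1-S)R_1+(1-T)R_1$ for every
$\gamma\in\Gamma_1$. This gives the first of the inclusions
\begin{equation}\label{incl}
(1-\gamma)R_n(T-1)\subset\cK,\qquad (T-1)R_n(1-\gamma)\subset\cK
\qquad(\gamma\in\Gamma_1),
\end{equation}
and the second follows by taking adjoints.

\begin{prop}\label{congr}
Let $W_n=T_n^\infty(T-1)$. For all $\gamma\in\Gamma_1$ and $j,k\in\Z$ we have
\begin{gather}
T_n^\infty\,T^j\gamma\,T^k\equiv T_n^\infty\gamma+(j+k)W_n,\label{shift}\\
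W_n^\vee\equiv-W_n.\label{skew}
\end{gather}
\end{prop}

\begin{proof}
Call an element of $R_n$ a \emph{transversal} if it is the sum of a system of
representatives for $\Gamma_1\backslash M_n$. Right multiplication by
$\gamma\in\Gamma_1$ permutes the cosets, so it takes transversals to
transversals. Any transversal differs from $T_n^\infty$ by a sum of terms
$(1-\delta)M$ with $\delta\in\Gamma_1$ and $M\in M_n$. By the first inclusion in
\eqref{incl},
\begin{equation}\label{trans}
\Sigma\,(T-1)\equiv W_n\quad\text{for every transversal }\Sigma .
\end{equation}

Now let $Z_n=\sum_{ad=n}\sum_{0\le b<a}\sm{a}{b}{0}{d}$. Its adjoint is a
transversal, because in $\sm{d}{-b}{0}{a}$ the entry $-b$ runs through the
residues modulo $a$. Multiplying $\sm{a}{b}{0}{d}$ by $T$ on the right adds $a$
to $b$, and multiplying it by $T$ on the left adds $d$ to $b$. Splitting the
range $0\le b<a+d$ at $a$, or at $d$, we find
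\[
Z_n+T_n^\infty T=\sum_{ad=n}\ \sum_{0\le b<a+d}
\begin{pmatrix}a&b\\0&d\end{pmatrix}=T_n^\infty+TZ_n ,
\]
and therefore
\begin{equation}\label{commute}
W_n=(T-1)Z_n .
\end{equation}
(This makes explicit the relation $T_n^\infty(1-T)\in(1-T)R_n$ of \cite{CZ}.)

For every $\gamma\in\Gamma_1$ we now have
\[
T_n^\infty\gamma\,T-T_n^\infty\gamma\equiv W_n,\qquad
T_n^\infty\,T\gamma-T_n^\infty\gamma=W_n\gamma\equiv W_n .
\]
The first congruence is \eqref{trans} for $\Sigma=T_n^\infty\gamma$, and the
second follows from \eqref{commute} and the second inclusion in \eqref{incl}.
Since $\gamma$ is arbitrary, they give \eqref{shift} by induction on $|j|+|k|$.
Finally, \eqref{commute} and \eqref{trans} for $\Sigma=Z_n^\vee T^{-1}$ give
\[
W_n^\vee=Z_n^\vee(T^{-1}-1)=-Z_n^\vee T^{-1}(T-1)\equiv-W_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X=\wT_n(T-T^{-1})$, so that the element in the theorem is $X+X^\vee$. As in
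the proof of \cite[Cor.~4]{PP1}, we use \eqref{hecke} to pass from $\wT_n$ to
$T_n^\infty$, and we use $U^3=1$ in the forms $STS=T^{-1}ST^{-1}$ and
$ST^{-1}S=TST$. The term containing $Y_n$ lies in $(1-T)R_n(1-S)\subset\cK$, so
\begin{align*}
(1-S)X(1-S)&\equiv T_n^\infty(1-S)(T-T^{-1})(1-S)\\
&=T_n^\infty\big[(T-T^{-1})+(ST^{-1}-ST)\\
&\qquad\qquad+(T^{-1}S-TS)+(T^{-1}ST^{-1}-TST)\big]\\
&\equiv(2-2-2-4)\,W_n=-6\,W_n ,
\end{align*}
where \eqref{shift} was applied to each of the four differences. Adding this
congruence to its adjoint and using \eqref{skew}, we get
\[
(1-S)(X+X^\vee)(1-S)\equiv-6\,(W_n+W_n^\vee)\equiv0 .
\]
By Proposition \ref{criterion}, $X+X^\vee\in\cI+\cI^\vee$.
\end{proof}

\begin{thebibliography}{PP2}

\bibitem[BP]{BP} D. Bernardi, B. Perrin-Riou,
\emph{Symboles modulaires et produit de Petersson}, arXiv:2001.02586.

\bibitem[CZ]{CZ} Y. Choie, D. Zagier,
\emph{Rational period functions for $\mathrm{PSL}(2,\Z)$},
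Contemp. Math. \textbf{143} (1993), 89--108.

\bibitem[Ma]{Ma} Yu. I. Manin,
\emph{Periods of parabolic forms and $p$-adic Hecke series},
Math. USSR Sbornik \textbf{21} (1973), 371--393.

\bibitem[MT]{MT} G. Massuyeau, V. Turaev,
\emph{Fox pairings and generalized Dehn twists},
Ann. Inst. Fourier \textbf{63} (2013); arXiv:1109.5248.

\bibitem[Me]{Me} L. Merel,
\emph{Universal Fourier expansions of modular forms},
Lecture Notes in Math. \textbf{1585}, Springer, 1994, 59--94.

\bibitem[PP1]{PP1} V. Pa\c{s}ol, A. A. Popa,
\emph{An algebraic property of Hecke operators and two indefinite theta series},
arXiv:1207.5766.

\bibitem[PP2]{PP2} V. Pa\c{s}ol, A. A. Popa,
\emph{Modular forms and period polynomials},
Proc. London Math. Soc. \textbf{107} (2013); arXiv:1202.5802.

\bibitem[Po]{Po} A. A. Popa,
\emph{A trace formula for Hecke operators on Fuchsian groups}, arXiv:2306.10396.

\bibitem[PZ]{PZ} A. A. Popa, D. Zagier,
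\emph{An elementary proof of the Eichler--Selberg trace formula},
J. Reine Angew. Math. \textbf{762} (2020); arXiv:1711.00327.

\end{thebibliography}

\end{document}
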